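\documentclass[aps,pra,longbibliography,12pt]{revtex4-2}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{physics}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Reversing quantum dynamics with error arbitrarily close to optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The reversal operation of Barnum and Knill recovers quantum or classical
  information with at most twice the optimal error. A quadratically weighted
  reversal was recently shown to reduce this factor to \(5/4\) for small
  errors. We construct in \(n\) explicit steps a reversal for which the factor
  is \(1+1/(2n)\), whatever the dimension, the input state and the noise. We
  also find the exact worst-case error of the quadratic reversal when the
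  optimal fidelity is at least \(0.7\), and show that its best possible factor
  is \(1.2232\ldots\). For noncommuting input ensembles, our construction
  satisfies a weaker guarantee, while the Barnum--Knill reversal can fail
  completely.
\end{abstract}
\maketitle

\section{Introduction}

The best way to undo known quantum noise is the solution of a semidefinite
program~\cite{Fletcher}, but for many purposes one would rather have a formula
with a guarantee. Barnum and Knill~\cite{BK} gave a reversal operation whose
fidelity, for quantum or classical information, is at least the square of the
optimal fidelity \(F_*\). Its error is therefore at most twice the optimal
error \(\eta=1-F_*\). This guarantee is useful because it does not depend on
the dimension and remains informative however small \(\eta\) is. The strongest
guarantee of this kind that we know of is due to Li, Zheng and
Jiang~\cite{LZJ}. They showed that Tyson's quadratic reversal~\cite{Tyson2010}
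has error at most \(5\eta/4\) to leading order, and left the sharpest estimate
open. Here we show that explicit reversals achieve every factor greater than
one, and we determine the sharp factor for the quadratic reversal. All systems
are finite dimensional.

Section~\ref{sec2} expresses the fidelity of a reversal as the trace of a
matrix and collects the constraints on that matrix. The two main results are in
Secs.~\ref{sec3} and~\ref{sec5}. In Sec.~\ref{sec3} we define a sequence of
reversals and prove that the \(n\)'th has fidelity at least
\(F_*^{1+1/(2n)}\). This holds for every input ensemble whose members have
orthogonal supports, which includes both entanglement fidelity and classical
fidelity. For other ensembles there is an additional error of at most
\((\ln d)/(2n)\), where \(d\) is the input dimension. Section~\ref{sec4}
compares the construction with earlier reversals and iterative methods. The
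first member of the sequence is the quadratic reversal, and Sec.~\ref{sec5}
obtains its worst-case error as a function of \(\eta\), together with matching
examples. The last section shows that the exponent \(1+1/(2n)\) is exact for
our sequence, and answers in the negative Barnum and Knill's question of
whether their reversal is near-optimal for noncommuting ensembles.

\section{Quantifying the success of a reversal}
\label{sec2}

We write \(\cA\sim\{A_j\}_j\) for the map
\(\rho\mapsto\sum_jA_j\rho A_j^\dagger\). The noise \(\cA\) is a
trace-preserving map of this form from a system \(Q\) of dimension \(d\) to a
system \(B\). A reversal \(\cR\sim\{R_i\}_i\) is a trace-preserving map of this
form from \(B\) to \(Q\). The input is an ensemble \(E=\{p_l,\rho_l\}_l\) with
all \(p_l>0\). We judge \(\cR\) by the average entanglement
fidelity~\cite{Schumacher,BK}
\begin{align}
  F(\cR)=\bar F_e(E,\cR\cA)=\sum_lp_l\sum_{ij}|\tr R_iA_j\rho_l|^2 .
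\end{align}
Its error is \(1-F(\cR)\), and we put \(F_*=1-\eta=\max_\cR F(\cR)\).

Call \(E\) \emph{orthogonal} if the \(\rho_l\) have mutually orthogonal
supports. An ensemble with one member \(\rho\) is orthogonal, and then \(F\) is
the entanglement fidelity \(F_e\). So is an ensemble with
\(\rho_l=\ketbra{l}\) for orthonormal \(\ket l\). In that case \(F\) is the
classical fidelity \(F_{\rm cl}\), the probability of correctly identifying
which of the states \(\hat\rho_l=\cA(\ketbra l)\) was received. Every problem
of minimum-error state discrimination arises in this way.

Let \(\cV=\bigoplus_l\cV_l\) be the space of coefficient vectors
\(v=(v_{lj})\), with one block \(\cV_l\) for each \(l\). Define
\begin{align}
  K_v=\sum_{lj}v_{lj}\sqrt{p_l}\,A_j\rho_l .
\end{align}
The \emph{success matrix} of \(\cR\) is the positive semidefinite operator
\(S_\cR\) on \(\cV\) given by
\begin{align}
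  \bra vS_\cR\ket v=\sum_i|\tr R_iK_v|^2,
  \qquad\text{so that}\qquad F(\cR)=\tr S_\cR .
\end{align}
We also need the completely positive map \(\Phi\) from operators on \(\cV\) to
operators on \(B\), and its adjoint:
\begin{align}
  \Phi(\ketbra{v}{w})=K_vK_w^\dagger,\qquad
  \bra w\Phi^\dagger(Z)\ket v=\tr K_w^\dagger ZK_v .
\end{align}

To bound the success matrix, put \(\tau=\sum_l\rho_l\) if \(E\) is orthogonal.
Otherwise, following Ref.~\cite{LZJ}, put \(\tau=T/\tr T\) with
\(T=(\sum_lp_l\rho_l^2)^{1/2}\). With inverses taken on supports, define
\(\omega\) and \(\kappa\) by
\begin{align}
  \bra v\omega\ket v=\tr K_v\tau^{-1}K_v^\dagger,\qquad
  \kappa=\tr\omega=\sum_lp_l\tr\rho_l^2\tau^{-1}.
\end{align}
For orthogonal ensembles \(\kappa=1\). For the others,
\(\kappa=(\tr T)^2\) lies between \(1\) and \(d\), by concavity of the square
root and the Schwarz inequality. When \(E\) has one member, \(\omega\) is the
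transpose of the state of the environment after the noise has acted.

If \(E\) is orthogonal and \(v,w\) lie in different blocks, then
\(K_vK_w^\dagger=K_v\tau^{-1}K_w^\dagger=0\). In this case \(\omega\) and every
\(\Phi^\dagger(Z)\) are block diagonal.

The kernel of \(\omega\) consists of the \(v\) with \(K_v=0\), and all
\(S_\cR\) and \(\Phi^\dagger(Z)\) vanish on it. We therefore replace \(\cV\) by
the support of \(\omega\), which respects the blocks in the orthogonal case. We
also replace \(B\) by the span of the ranges of the \(K_v\), since the action
of a reversal elsewhere does not affect \(F\). After these reductions
\(\omega\) is positive definite, and both \(\Phi\) and \(\Phi^\dagger\)
preserve positive definiteness. The trace and Frobenius norms are denoted by
\(\|\cdot\|_1\) and \(\|\cdot\|_2\).

\begin{lemma}\label{lem1}
  The inequality \(\|K_v\|_1^2\le\bra v\omega\ket v\) holds for every \(v\) if
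  \(E\) is not orthogonal, and for every \(v\) in a single block if \(E\) is
  orthogonal. There is an optimal reversal whose success matrix \(S\) satisfies
  \(S\le\omega\) and, in the orthogonal case, is block diagonal.
\end{lemma}

\begin{proof}
  In the nonorthogonal case,
  \(\|K_v\|_1\le\|K_v\tau^{-1/2}\|_2\|\tau^{1/2}\|_2\) and \(\tr\tau=1\). In
  the orthogonal case with \(v\in\cV_l\), the same argument applies with
  \(\rho_l\) in place of \(\tau\).

  For a unit vector \((z_i)\), the operator \(\sum_iz_iR_i\) is a contraction,
  because \(\sum_iR_i^\dagger R_i=I\). Maximizing
  \(|\sum_iz_i\tr R_iK_v|\) over such vectors gives
  \(\bra vS_\cR\ket v\le\|K_v\|_1^2\). This proves \(S_\cR\le\omega\) in the
  nonorthogonal case. In the orthogonal case, choose mutually orthogonal
  projectors \(P_l\) with \(\sum_lP_l=I\) and \(P_l\rho_l=\rho_l\). Replacing
  an optimal \(\{R_i\}_i\) by \(\{P_lR_i\}_{il}\) deletes the off-diagonal
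  blocks of its success matrix and keeps the diagonal ones. The new reversal is
  optimal, and \(S\le\omega\) holds block by block.
\end{proof}

From now on \(S\) denotes the matrix supplied by Lem.~\ref{lem1}, so
\(\tr S=F_*\). The next two inequalities are elementary. The first is a version
of weak duality for the semidefinite program.

\begin{lemma}\label{lem2}
  Let \(Y\) be positive definite on \(B\), and let \(G=\Phi^\dagger(Y^{-1})\).
  Then
  \begin{align}
    \tr SG^{-1}&\le\tr Y, \label{harm}\\
    \tr S&\le\tr\Phi(S)^{1/2}. \label{root}
  \end{align}
\end{lemma}

\begin{proof}
  Let \(v_a\) be an orthonormal eigenbasis of \(G\), with eigenvalues \(g_a\).
  The operators \(g_a^{-1/2}Y^{-1/2}K_{v_a}\) are orthonormal in the
  Hilbert--Schmidt inner product. Bessel's inequality for
  \(Y^{1/2}R_i^\dagger\) gives
  \(\sum_ag_a^{-1}|\tr R_iK_{v_a}|^2\le\tr R_iYR_i^\dagger\). Summing over
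  \(i\) proves Eq.~\eqref{harm}.

  Define vectors \(s_i\) by \(\braket{s_i}{v}=\tr R_iK_v\), so that
  \(S=\sum_i\ketbra{s_i}\). For positive definite \(Z\), the Schwarz inequality
  gives
  \begin{align}
    (\tr S)^2=\Big(\sum_i\tr R_iK_{s_i}\Big)^2
    \le(\tr Z)\,\big(\tr\Phi(S)Z^{-1}\big).
  \end{align}
  Take \(Z=(\Phi(S)+\epsilon I)^{1/2}\) and let \(\epsilon\to0\).
\end{proof}

\section{The reversal operations}
\label{sec3}

A natural way to reverse the noise is to apply the adjoints \(K_w^\dagger\),
with weights that favor the errors most worth correcting, and then normalize.
For a positive definite weight \(\Omega=\sum_i\ketbra{w_i}\) on \(\cV\), define
\begin{align}
  Y_\Omega=\Phi(\Omega)^{1/2},\qquad
  G_\Omega=\Phi^\dagger(Y_\Omega^{-1}),\qquad
  \cR_\Omega\sim\{K_{w_i}^\dagger Y_\Omega^{-1}\}_i .
\end{align}
The map \(\cR_\Omega\) is trace preserving because
\(\sum_iK_{w_i}K_{w_i}^\dagger=Y_\Omega^2\), and it depends on the \(w_i\) only
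through \(\Omega\). From
\(\tr K_{w}^\dagger Y_\Omega^{-1}K_v=\bra wG_\Omega\ket v\) we obtain
\begin{align}
  S_{\cR_\Omega}=G_\Omega\Omega G_\Omega,\qquad
  F(\cR_\Omega)=\tr\Omega G_\Omega^2,\qquad
  \tr Y_\Omega=\tr\Omega G_\Omega .
  \label{ident}
\end{align}

Thus \(G_\Omega\) indicates in which directions \(\cR_\Omega\) succeeds. We
start from \(\omega\) and repeatedly move weight toward those directions:
\begin{align}
  \Omega_0=\omega,\qquad
  \Omega_{k+1}=\exp\big(\ln\Omega_k+2\ln G_{\Omega_k}\big),\qquad
  \cR^{(n)}=\frac1n\sum_{k=0}^{n-1}\cR_{\Omega_k}.
  \label{iter}
\end{align}
Each step uses \(\Phi\), \(\Phi^\dagger\) and a fixed number of matrix
functions. No optimization or knowledge of \(\eta\) is required. A different
decomposition of \(\cA\) amounts to a unitary change of basis in \(\cV\) and
gives the same \(\cR^{(n)}\).

\begin{theorem}\label{thm3}
  For every noise operation, every ensemble and every \(n\ge1\),
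  \begin{align}
    F(\cR^{(n)})\ge F_*\,(F_*/\kappa)^{1/(2n)} .
    \label{main}
  \end{align}
  In particular, for orthogonal ensembles,
  \begin{align}
    F(\cR^{(n)})\ge F_*^{\,1+1/(2n)},\qquad
    1-F(\cR^{(n)})\le\Big(1+\frac1{2n}\Big)\eta .
    \label{mainorth}
  \end{align}
\end{theorem}

For quantum or classical information, then, \(\lceil1/(2\epsilon)\rceil\) steps
bring the error within a factor \(1+\epsilon\) of the optimum. The same bounds
hold for the best of \(\cR_{\Omega_0},\dots,\cR_{\Omega_{n-1}}\), which can be
identified from Eq.~\eqref{ident}.

\begin{proof}
  Abbreviate \(G_k=G_{\Omega_k}\), \(Y_k=Y_{\Omega_k}\),
  \(F_k=F(\cR_{\Omega_k})\) and \(t_k=\tr\Omega_k\). By Eq.~\eqref{ident},
  \(F_*\ge F_k>0\), so \(\sigma=S/F_*\) is a density operator. We estimate
  \(\sum_k\tr\sigma\ln G_k\) from both sides. From below,
  \begin{align}
    \tr\sigma\ln G_k
    &\ge-\ln\tr\sigma G_k^{-1} \label{a1}\\
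    &\ge\ln F_*-\ln\tr Y_k \label{a2}\\
    &\ge\ln F_*-\tfrac12\ln(t_kF_k). \label{a3}
  \end{align}
  Line~\eqref{a1} is Jensen's inequality in an eigenbasis of \(G_k\), and
  line~\eqref{a2} is Eq.~\eqref{harm}. Line~\eqref{a3} combines
  Eq.~\eqref{ident} with
  \((\tr\Omega_kG_k)^2\le(\tr\Omega_k)(\tr\Omega_kG_k^2)\). From above,
  \begin{align}
    2\sum_{k=0}^{n-1}\tr\sigma\ln G_k
    &=\tr\sigma\ln\Omega_n-\tr\sigma\ln\omega \label{b1}\\
    &\le\ln t_n+\tr\sigma\ln\sigma-\tr\sigma\ln\omega \label{b2}\\
    &\le\ln t_n-\ln F_* . \label{b3}
  \end{align}
  Line~\eqref{b1} sums the recursion in Eq.~\eqref{iter}. Line~\eqref{b2} is
  nonnegativity of the relative entropy of \(\sigma\) with respect to
  \(\Omega_n/t_n\). Line~\eqref{b3} follows from \(\sigma\le\omega/F_*\) and
  operator monotonicity of the logarithm. (If \(\sigma\) is singular, add
  \(\epsilon I\) to both sides and let \(\epsilon\to0\).) This last step is the
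  reason that no dimension appears in Eq.~\eqref{mainorth}: the relative
  entropy from the starting weight is bounded by \(\ln(1/F_*)\) itself.

  The two estimates together give
  \begin{align}
    F_*^{2n+1}\le t_0\prod_{k=0}^{n-1}t_{k+1}F_k .
  \end{align}
  Here \(t_0=\kappa\). The Golden--Thompson inequality
  \(\tr e^{H+H'}\le\tr e^He^{H'}\) for Hermitian \(H,H'\)~\cite{Bhatia} gives
  \(t_{k+1}\le\tr\Omega_kG_k^2=F_k\). Hence
  \begin{align}
    F_*^{2n+1}\le\kappa\prod_{k=0}^{n-1}F_k^2\le\kappa\,F(\cR^{(n)})^{2n},
  \end{align}
  since \(F(\cR^{(n)})\) is the arithmetic mean of the \(F_k\). This proves
  Eq.~\eqref{main}. For Eq.~\eqref{mainorth}, set \(\kappa=1\) and use
  \((1-\eta)^a\ge1-a\eta\) for \(a\ge1\).
\end{proof}

For an arbitrary ensemble, Eq.~\eqref{main} and the inequalities
\(e^{-z}\ge1-z\) and \(F_*\ln(1/F_*)\le\eta\) give
\begin{align}
  1-F(\cR^{(n)})\le\Big(1+\frac1{2n}\Big)\eta+\frac{\ln\kappa}{2n},
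  \qquad\kappa\le d .
  \label{general}
\end{align}
The theorem of Ref.~\cite{BK} also covers commuting ensembles with overlapping
supports. For those, Eq.~\eqref{general} improves on the factor of two only
when \(2n>1+(\ln\kappa)/\eta\), and we have not obtained a smaller factor with
a fixed number of steps.

\section{Relationship to other ``pretty good'' operations}
\label{sec4}

With \(\rho=\sum_lp_l\rho_l\), the Barnum--Knill reversal is
\begin{align}
  \cR_{\cA,\rho}\sim\{\rho^{1/2}A_j^\dagger\cA(\rho)^{-1/2}\}_j,
  \label{petz}
\end{align}
which is also known as the Petz map~\cite{Petz}. For classical information it
yields the pretty good measurement, which weights the states
\(p_l\hat\rho_l\) linearly. Square-root measurements with other weights go back
to Belavkin~\cite{Belavkin} and Holevo~\cite{Holevo}, and the maps
\(\cR_\Omega\) are instances of Tyson's directional iterates~\cite{Tyson2010}.

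We call \(\cR^{(1)}=\cR_\omega\) the quadratic reversal. For a single input
state, choose the decomposition of \(\cA\) so that
\(\tr A_j\rho A_k^\dagger=\omega_j\delta_{jk}\). Then
\begin{align}
  \cR_\omega\sim\Big\{\sqrt{\omega_j}\,\rho A_j^\dagger
  \Big(\sum_k\omega_kA_k\rho^2A_k^\dagger\Big)^{-1/2}\Big\}_j,
\end{align}
which is the recovery channel of Ref.~\cite{Tyson2010}. For classical
information, \(\cR_\omega\) performs the quadratically weighted
measurement~\cite{JRF,Tyson2009}, whose elements are
\(Y^{-1}(p_l\hat\rho_l)^2Y^{-1}\) with \(Y^2=\sum_l(p_l\hat\rho_l)^2\). Tyson
proved a factor of two for both.

Li, Zheng and Jiang~\cite{LZJ} study weights with an arbitrary power. Their
bound is strongest for the quadratic one, where for \(F_e\) and \(F_{\rm cl}\)
it reads
\begin{align}
  F(\cR_\omega)\ge\frac{2F_*^{3/2}}{1+F_*^{1/2}}=1-\tfrac54\eta+O(\eta^2).
  \label{lzj}
\end{align}
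They also show that for powers above three even the bound \(F_*^2\) can fail,
so one cannot approach the optimum just by raising the power. Since
\(2F_*^{1/4}<1+F_*^{1/2}\) for \(F_*<1\), the bound \(F_*^{5/4}\) of
Thm.~\ref{thm3} at \(n=2\) is already strictly stronger than Eq.~\eqref{lzj}.
For \(n\ge3\) the leading coefficient of the error is smaller as well.

The iterations of Je\v{z}ek, \v{R}eh\'a\v{c}ek and Fiur\'a\v{s}ek~\cite{JRF}
and of Reimpell and Werner~\cite{RW} use the success matrix of one reversal as
the weight for the next, that is, \(\Omega\mapsto G_\Omega\Omega G_\Omega\).
They never decrease the fidelity; see Refs.~\cite{Tyson2010,LZJ} for this and
for their convergence, and Ref.~\cite{BRT} for a related fixed-point method.
Equation~\eqref{iter} agrees with this update when \(\Omega\) and \(G_\Omega\)
commute. Replacing such a product by the exponential of a sum of logarithms is
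a known device, used for maximum-likelihood tomography by Lin, Cheng and
Li~\cite{LCL}. The telescoping of relative entropies in our proof comes from
the analysis of Blahut--Arimoto algorithms~\cite{Arimoto,RISB}, and the use of
the Golden--Thompson inequality from that of matrix exponentiated gradient
methods~\cite{TRW}. Such arguments usually give an additive error proportional
to the logarithm of a dimension. Combining them with Eq.~\eqref{harm} and
\(S\le\omega\) is what gives an error proportional to \(\eta\) here.

\section{A sharp bound on the error of the quadratic reversal}
\label{sec5}

The quadratic reversal is as simple to write down as Eq.~\eqref{petz}, so it is
worth knowing exactly how well it does. For \(g=\sin\theta\) with
\(0\le\theta\le\pi/2\), let
\begin{align}
  \phi(g)=\cos\theta\,\tan(\theta/2)=g-\frac{g}{1+\sqrt{1-g^2}},
\end{align}
and define
\begin{align}
  c_*&=\max_{0\le g\le1}\big[1-g^2+2\phi(g)\big]=1.2232\ldots,\\
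  \varepsilon(\eta)&=\max_{0\le g\le1}
  \Big[\eta\big(1-g^2+2\phi(g)\big)-\frac{\eta^2}{1-\eta}\,\phi(g)^2\Big].
\end{align}
The first maximum is attained at \(g\approx0.4216\), and
\(\varepsilon(\eta)=c_*\eta+O(\eta^2)\).

\begin{theorem}\label{thm4}
  For every noise operation and every orthogonal ensemble,
  \begin{align}
    1-F(\cR_\omega)\le c_*\eta .
    \label{linear}
  \end{align}
  If \(\eta\le3/10\), then
  \begin{align}
    1-F(\cR_\omega)\le\varepsilon(\eta).
    \label{curve}
  \end{align}
  For each \(0<\eta\le3/10\), \(\varepsilon(\eta)\) is the supremum of
  \(1-F(\cR_\omega)\) over instances with optimal error \(\eta\). This holds
  separately for \(F_{\rm cl}\) and for \(F_e\). In particular, \(c_*\) cannot
  be lowered in either case.
\end{theorem}

\begin{proof}
  Write \(Y=Y_\omega\), \(G=G_\omega\) and \(D=\omega-S\). The matrices \(G\),
  \(S\) and \(D\) are positive semidefinite and block diagonal, and
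  \(\tr D=\eta\). For \(0\le X\le Y^2\), define
  \begin{align}
    \Delta(X)=2\tr Y-2\tr\big[(Y^2-X)^{1/2}\big]-\tr XY^{-1}.
  \end{align}
  We have \(\Phi(S)=Y^2-\Phi(D)\), \(\tr\Phi(D)Y^{-1}=\tr DG\) and
  \(\tr Y=\tr SG+\tr DG\). Equation~\eqref{root} is therefore equivalent to
  \begin{align}
    2\tr SG\ge2F_*-\tr DG+\Delta(\Phi(D)).
  \end{align}
  For any \(\lambda\ge0\) it follows that
  \begin{align}
    F(\cR_\omega)
    &=\tr S(G-\lambda I)^2+2\lambda\tr SG-\lambda^2F_*+\tr DG^2\notag\\
    &\ge(2\lambda-\lambda^2)F_*+\tr S(G-\lambda I)^2
      +\tr D(G^2-\lambda G)+\lambda\Delta(\Phi(D)).
    \label{master}
  \end{align}
  Setting \(\lambda=1\) and discarding the second and fourth terms would give
  the factor \(5/4\), since \(G^2-G\ge-I/4\). The improvement comes from the
  following lower bounds on \(\Delta\).

  \begin{lemma}\label{lem5}
    (a) \(\Delta\) is nonnegative, and
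    \(\Delta(X_1+X_2)\ge\Delta(X_1)+\Delta(X_2)\) whenever \(X_1,X_2\ge0\) and
    \(X_1+X_2\le Y^2\).

    (b) Let \(K\ne0\) and \(L\) be operators from \(Q\) to \(B\) with
    \(LL^\dagger\le Y^2\). For every \(x\ge0\),
    \begin{align}
      \Delta(LL^\dagger)\ge\frac{1}{\tr K^\dagger Y^{-1}K}
      \Big(x\,|\tr K^\dagger Y^{-1}L|^2-\frac{x^2}{1+x}\,\|K\|_1^2\Big).
    \end{align}
  \end{lemma}

  \begin{proof}
    For (a), by continuity we may assume that \(Y^2-X_1-X_2\) is positive
    definite. Then
    \begin{align}
      \Delta(X_1+X_2)-\Delta(X_2)
      =\int_0^1\tr X_1\big[(Y^2-X_2-tX_1)^{-1/2}-Y^{-1}\big]\,dt .
    \end{align}
    The inverse square root reverses the operator order. The integrand is
    therefore at least its value for \(X_2=0\), which is nonnegative and
    integrates to \(\Delta(X_1)\).

    For (b), put \(b=(KK^\dagger)^{1/2}\), \(\beta=\tr b=\|K\|_1\) and
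    \(\gamma=\tr b^2Y^{-1}=\tr K^\dagger Y^{-1}K\). For \(M\ge0\) and \(Z>0\),
    expanding \(\|M^{1/2}Z^{1/2}-Z^{-1/2}\|_2^2\ge0\) gives
    \(2\tr M^{1/2}\le\tr MZ+\tr Z^{-1}\). Take \(M=Y^2-LL^\dagger\) and
    \(Z=Y^{-1}(Y+tb)Y^{-1}\) with \(t\ge0\). Then
    \begin{align}
      \tr MZ&=\tr Y+t\beta-\tr L^\dagger Y^{-1}L
              -t\tr L^\dagger Y^{-1}bY^{-1}L,\notag\\
      \tr Z^{-1}&=\tr Y-t\beta+t^2\tr b(Y+tb)^{-1}b,
    \end{align}
    and so
    \begin{align}
      \Delta(LL^\dagger)\ge t\tr L^\dagger Y^{-1}bY^{-1}L
      -t^2\tr b(Y+tb)^{-1}b .
      \label{two}
    \end{align}
    By the polar decomposition \(K=bU\) and the Schwarz inequality, the first
    trace is at least \(|\tr K^\dagger Y^{-1}L|^2/\beta\). With
    \(H=b^{1/2}Y^{-1}b^{1/2}\), the second trace equals
    \(\tr bH(I+tH)^{-1}\). In the state \(b/\beta\), the mean of \(H\) is
    \(\gamma/\beta\). Concavity of \(z/(1+tz)\) therefore bounds the second
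    trace by \(\gamma/(1+t\gamma/\beta)\). Substituting \(t=x\beta/\gamma\) in
    Eq.~\eqref{two} gives the claim.
  \end{proof}

  Since \(D\) and \(G\) need not commute, we apply the lemma only on a suitable
  spectral subspace of \(G\). Fix \(9/10\le\lambda\le1\) and \(0\le x\le1/8\),
  and put
  \begin{align}
    \alpha=\frac{x^2}{1+x}\le\frac1{72},\qquad
    q(g)=g^2-\lambda(1-x)g-\frac{\lambda\alpha}{g},\qquad
    \mu=\min_{g\ge1/4}q(g).
  \end{align}
  We claim that
  \begin{align}
    F(\cR_\omega)\ge(2\lambda-\lambda^2)F_*+\mu\eta .
    \label{claim}
  \end{align}

  Let \(\Pi\) be the spectral projector of \(G\) for the interval
  \([\lambda/2-1/5,\lambda/2+1/5]\). Every \(g\) in this interval satisfies
  \(g\ge1/4\) and \(\lambda-g\ge1/4\). Write
  \(\Pi D\Pi=\sum_k\delta_k\ketbra{v_k}\), with \(\delta_k>0\) and orthonormal
  \(v_k\), each lying in a single block. Define
  \begin{align}
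    g_k=\bra{v_k}G\ket{v_k}\ge\tfrac14,\qquad
    s_k=\bra{v_k}S\ket{v_k},\qquad
    w_k=\delta_k^{-1/2}Dv_k .
  \end{align}
  The vectors \(\delta_k^{-1/2}D^{1/2}v_k\) are orthonormal, so
  \(\sum_k\ketbra{w_k}\le D\). Both \(v_k\) and \(Gv_k\) lie in the range of
  \(\Pi\), so \(\bra{v_k}G\ket{w_k}=\delta_k^{1/2}g_k\). By Lem.~\ref{lem1},
  \(\|K_{v_k}\|_1^2\le\delta_k+s_k\). The last three terms of
  Eq.~\eqref{master} now satisfy
  \begin{align}
    \Delta(\Phi(D))
    &\ge\sum_k\Delta(K_{w_k}K_{w_k}^\dagger)
     \ge\sum_k\Big(x\delta_kg_k-\frac{\alpha(\delta_k+s_k)}{g_k}\Big),
     \label{c1}\\
    \tr S(G-\lambda I)^2
    &\ge\frac1{16}\sum_ks_k\ge\lambda\sum_k\frac{\alpha s_k}{g_k},
     \label{c2}\\
    \tr D(G^2-\lambda G)
    &\ge\sum_k\delta_k(g_k^2-\lambda g_k)
     +\Big(\frac1{25}-\frac{\lambda^2}4\Big)\tr D(I-\Pi).
     \label{c3}
  \end{align}
  Line~\eqref{c1} uses Lem.~\ref{lem5}(a), followed by (b) with \(K=K_{v_k}\)
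  and \(L=K_{w_k}\). Line~\eqref{c2} uses \((G-\lambda I)^2\ge\Pi/16\) and
  \(\lambda\alpha/g_k\le1/18\). For line~\eqref{c3}, split \(G^2-\lambda G\)
  into its parts on \(\Pi\) and \(I-\Pi\). On the first use
  \(\bra{v_k}G^2\ket{v_k}\ge g_k^2\), and on the second use that the
  eigenvalues of \(G\) differ from \(\lambda/2\) by more than \(1/5\).

  When these bounds are inserted in Eq.~\eqref{master}, the terms containing
  \(s_k\) cancel, and the coefficient of \(\delta_k\) is \(q(g_k)\ge\mu\). The
  coefficient of \(\tr D(I-\Pi)\) is also at least \(\mu\), because
  \(\alpha\ge8x^2/9\) gives
  \begin{align}
    \mu+\frac{\lambda^2}4\le q(\lambda/2)+\frac{\lambda^2}4
    =\frac{\lambda^2x}2-2\alpha
    \le\frac x2-\frac{16x^2}9\le\frac9{256}<\frac1{25}.
  \end{align}
  As \(\sum_k\delta_k+\tr D(I-\Pi)=\eta\), Eq.~\eqref{claim} follows.

  Next we choose \(\lambda\) and \(x\). With \(g=\sin\theta\),
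  \begin{align}
    \phi'(g)=1-\frac1{\cos\theta\,(1+\cos\theta)},
  \end{align}
  so \(\phi\) is concave. Also \(0\le\phi(g)\le g/2\). For any
  \(0\le r\le3/7\), the equation
  \begin{align}
    g=\big(1-r\phi(g)\big)\phi'(g)
    \label{stat}
  \end{align}
  has a solution \(\bar g=\sin\bar\theta\) with
  \(3/7\le\tan\bar\theta\le1/2\). Indeed, at \(\tan\theta=3/7\) we have
  \(g<0.394\), \(\phi'>0.433\) and \(1-r\phi\ge\cos\theta>0.919\), so the left
  side is the smaller. At \(\tan\theta=1/2\) we have \(g>0.447\) and
  \(0<\phi'<0.41\), so the left side is the larger. Put
  \begin{align}
    c=\cos\bar\theta,\qquad\lambda=1-r\phi(\bar g),\qquad x=1/c-1 .
  \end{align}
  These values are allowed, since \(r\phi(\bar g)\le3/(14\sqrt5)<1/10\) and
  \(x\le\sqrt5/2-1<1/8\). Now \(\alpha=(1-c)^2/c\) and
  \(\phi(\bar g)=c(1-c)/\bar g\). Using \(\bar g^2=1-c^2\), we find
  \begin{align}
    q(\bar g)=\bar g^2-2\lambda\phi(\bar g),\qquad
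    q'(\bar g)=2\bar g-2\lambda\phi'(\bar g)=0 .
  \end{align}
  For \(g\ge1/4\) we have \(q''(g)=2-2\lambda\alpha/g^3>0\), so
  \(\mu=q(\bar g)\). Equation~\eqref{claim} becomes
  \begin{align}
    F(\cR_\omega)\ge(2\lambda-\lambda^2)(1-\eta)
    +\eta\big(\bar g^2-2\lambda\phi(\bar g)\big).
    \label{tangent}
  \end{align}
  The choice \(r=0\) gives \(\lambda=1\) and proves Eq.~\eqref{linear} for
  every \(\eta\). If \(\eta\le3/10\), we may instead take \(r=\eta/(1-\eta)\).
  Then \(\eta\phi(\bar g)=(1-\eta)(1-\lambda)\), and the right side of
  Eq.~\eqref{tangent} equals \(h(\bar g)\), where
  \begin{align}
    h(g)=(1-\eta)\big(1-r\phi(g)\big)^2+\eta g^2 .
  \end{align}
  The function \(h\) is convex, because \(1-r\phi\) is positive and convex, and
  Eq.~\eqref{stat} says that \(h'(\bar g)=0\). Hence
  \(h(\bar g)=\min_gh(g)=1-\varepsilon(\eta)\), which proves
  Eq.~\eqref{curve}.

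  To finish, we construct instances that approach this bound. Fix
  \(0<\eta\le3/10\), with \(r\) and \(\bar\theta\) as just chosen. For an
  integer \(m\ge1\), let
  \begin{align}
    k=\Big\lceil\frac{rm}{\tan\bar\theta}\Big\rceil\le m,\qquad
    \tan\theta_m=\frac{rm}{k}\le\frac12,\qquad u=\frac{1-\eta}{m}.
  \end{align}
  Consider \(N=m+k\) unit vectors \(\chi_l\) in \(\mathbb C^m\). The first
  \(m\) form the standard basis and have probabilities \(p_l=u\). The other
  \(k\) are distinct members of the Fourier basis and have probabilities
  \(p_l=u\tan\theta_m\), which sum to \(\eta\). Let \(P\) project onto the span
  of these \(k\) vectors. Its diagonal entries all equal \(k/m\).

  For \(F_{\rm cl}\), take \(\rho_l=\ketbra l\) and
  \(\cA\sim\{\ketbra{\chi_l}{l}\}_l\). Then \(\omega={\rm diag}(p_l)\), and for
  any positive definite \(W\) on \(\mathbb C^m\),
  \begin{align}
    \Phi^\dagger(W^{-1})={\rm diag}\big(p_l\bra{\chi_l}W^{-1}\ket{\chi_l}\big).
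    \label{diag}
  \end{align}
  For \(W=uI\) this is at most \(I\), so Eq.~\eqref{harm} gives
  \(F_*\le mu=1-\eta\). Measuring in the standard basis attains this value. The
  operator \(Y_\omega\) is \(W_0=u(I+\tan^2\theta_m\,P)^{1/2}\). By
  Eq.~\eqref{diag}, the first \(m\) diagonal entries of \(G\) equal
  \begin{align}
    1-\frac km(1-\cos\theta_m)=1-r\phi(\sin\theta_m),
  \end{align}
  and the others equal \(\sin\theta_m\). Therefore
  \(F(\cR_\omega)=\tr\omega G^2=h(\sin\theta_m)\), which tends to
  \(h(\bar g)=1-\varepsilon(\eta)\) as \(m\to\infty\).

  For \(F_e\), take \(\rho=I/N\) on \(\mathbb C^N\) and
  \(A_l=\sqrt{p_l}\,U^l\otimes\ket{\chi_l}\), where \(U\) is the diagonal
  matrix of the \(N\)'th roots of unity. Since \(\tr U^{l-l'}=N\delta_{ll'}\),
  we again have \(\omega={\rm diag}(p_l)\). Equation~\eqref{diag} holds with
  \((I/N)\otimes W\) in place of \(W\) on its left side, and
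  \(Y_\omega=(I/N)\otimes W_0\). Thus \(F(\cR_\omega)\) and the upper bound on
  \(F_*\) are unchanged. The latter is attained by measuring the second factor
  in the standard basis and applying \(U^{-l}\) on outcome \(l\).
\end{proof}

\section{Examples and applications}
\label{sec6}

The exponent in Eq.~\eqref{mainorth} cannot be lowered for the operations of
Eq.~\eqref{iter}. To see this, send classical information through a channel
with one-dimensional output. Then \(F_*=\max_lp_l\) and
\(\Omega_k\propto{\rm diag}(p_l^{2k+1})\), so
\begin{align}
  F(\cR_{\Omega_k})=\frac{\sum_lp_l^{2k+3}}{\sum_lp_l^{2k+2}},
\end{align}
which is nondecreasing in \(k\) by the Schwarz inequality. For an integer
\(M\ge2\), let one message have probability \(a=M^{-2n}\), and let
\(M^{2n+1}-M\) further messages have probability \(b=a/M\) each. Since
\(a^{2n+1}=b^{2n}\),
\begin{align}
  F(\cR^{(n)})\le F(\cR_{\Omega_{n-1}})
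  \le\frac{(2-a)b^{2n}}{(1-a)b^{2n-1}}\le3F_*^{\,1+1/(2n)} .
\end{align}
Letting \(M\to\infty\) rules out every smaller exponent.

Barnum and Knill left open whether \(\cR_{\cA,\rho}\) is near-optimal when the
members of the ensemble do not commute. It is known that other recoveries can
outperform it for optical loss~\cite{Chen}. The next example shows that it has
no guarantee independent of the dimension.

\begin{proposition}
  For ensembles of two equiprobable pure qubit states, the ratio of the error
  of \(\cR_{\cA,\rho}\) to the optimal error is unbounded. There are also
  sequences of pure-state ensembles and noise operations for which
  \(F_*\to1\) and \(F(\cR_{\cA,\rho})\to0\).
\end{proposition}

\begin{proof}
  Let \(X\) be the bit flip, \(\xi={\rm diag}(4/5,1/5)\) and
  \(\rho=(1-p)\xi+pX\xi X\), with \(p>0\) small. The unit vectors
  \(\ket{\psi_\pm}=\rho^{1/2}(\ket0\pm\ket1)\), taken with equal probabilities,
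  have average state \(\rho\). The operators
  \begin{align}
    A_0=\sqrt{1-p}\,\xi^{1/2}\rho^{-1/2},\qquad
    A_1=\sqrt p\,\xi^{1/2}X\rho^{-1/2}
  \end{align}
  define a trace-preserving \(\cA\). It takes \(\ket{\psi_\pm}\) to the pure
  state \(\ket{\zeta_\pm}=\xi^{1/2}(\ket0\pm\ket1)\), and \(\cA(\rho)=\xi\).
  The angle between \(\psi_\pm\) and \(\zeta_\pm\) is \(O(p)\), so doing
  nothing has fidelity \(1-O(p^2)\). On the other hand, Eq.~\eqref{petz} gives
  \(\cR_{\cA,\rho}\sim\{\sqrt{1-p}\,I,\sqrt p\,X\}\). Since
  \(|\bra{\psi_\pm}X\ket{\zeta_\pm}|^2=16/25+O(p)\), its fidelity is
  \(1-9p/25+O(p^2)\). Letting \(p\to0\) proves the first statement.

  For the second, take \(\lceil p^{-3/2}\rceil\) independent copies of the
  ensemble and of the noise. The reversal in Eq.~\eqref{petz} is then a tensor
  power, so both fidelities are raised to the number of copies. As \(p\to0\),
  they tend to \(1\) and \(0\) respectively.
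\end{proof}

Equation~\eqref{general} applies to such ensembles without change. For any
ensemble on \(m\) qubits, \(O(m/\epsilon)\) steps give a reversal whose
fidelity is within \(\epsilon\) of the optimum.

Finally, the theorems estimate optimal performance from both sides. When
\(\cA\) is an encoding followed by noise, the least entanglement infidelity
that any decoder can achieve satisfies
\begin{align}
  \frac{2n}{2n+1}\big(1-F(\cR^{(n)})\big)\le\eta\le1-F(\cR^{(n)}).
\end{align}
For \(n=1\), Thm.~\ref{thm4} replaces the factor \(2/3\) by \(1/c_*>0.817\).
Codes can thus be compared to a prescribed relative precision, however small
their errors are. For classical information, \(-\log_2F_*\) is the conditional
min-entropy \(H_{\min}\) of the message given the channel output~\cite{KRS}.
Theorem~\ref{thm3} gives
\begin{align}
  H_{\min}\le-\log_2F(\cR^{(n)})\le\Big(1+\frac1{2n}\Big)H_{\min},
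\end{align}
so the same \(n\) steps determine this entropy to relative precision
\(1/(2n)\), for any number of messages and any output dimension.

\begin{thebibliography}{99}

\bibitem{Fletcher} A.~S. Fletcher, P.~W. Shor, and M.~Z. Win, Optimum quantum
error recovery using semidefinite programming, Phys. Rev. A \textbf{75}, 012338
(2007).

\bibitem{BK} H.~Barnum and E.~Knill, Reversing quantum dynamics with
near-optimal quantum and classical fidelity, J. Math. Phys. \textbf{43}, 2097
(2002); corrected version at arXiv:quant-ph/0004088.

\bibitem{LZJ} B.~Li, G.~Zheng, and L.~Jiang, Advancing the theory of pretty
good quantum operations, arXiv:2611.31207 (2026).

\bibitem{Tyson2010} J.~Tyson, Two-sided bounds on minimum-error quantum
measurement, on the reversibility of quantum dynamics, and on maximum overlap
using directional iterates, J. Math. Phys. \textbf{51}, 092204 (2010);
arXiv:0907.3386.

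\bibitem{Schumacher} B.~Schumacher, Sending entanglement through noisy quantum
channels, Phys. Rev. A \textbf{54}, 2614 (1996).

\bibitem{Bhatia} R.~Bhatia, \emph{Matrix Analysis} (Springer, New York, 1997),
Chaps.~V and~IX.

\bibitem{Petz} D.~Petz, Sufficiency of channels over von Neumann algebras,
Quart. J. Math. \textbf{39}, 97 (1988).

\bibitem{Belavkin} V.~P. Belavkin, Optimal multiple quantum statistical
hypothesis testing, Stochastics \textbf{1}, 315 (1975).

\bibitem{Holevo} A.~S. Holevo, On asymptotically optimal hypothesis testing in
quantum statistics, Theory Probab. Appl. \textbf{23}, 411 (1978).

\bibitem{JRF} M.~Je\v{z}ek, J.~\v{R}eh\'a\v{c}ek, and J.~Fiur\'a\v{s}ek,
Finding optimal strategies for minimum-error quantum-state discrimination,
Phys. Rev. A \textbf{65}, 060301 (2002).

\bibitem{Tyson2009} J.~Tyson, Two-sided estimates of minimum-error
distinguishability of mixed quantum states via generalized Holevo--Curlander
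bounds, J. Math. Phys. \textbf{50}, 032106 (2009).

\bibitem{RW} M.~Reimpell and R.~F. Werner, Iterative optimization of quantum
error correcting codes, Phys. Rev. Lett. \textbf{94}, 080501 (2005).

\bibitem{BRT} S.~Brahmachari, R.~Rubboli, and M.~Tomamichel, A fixed-point
algorithm for matrix projections with applications in quantum information,
arXiv:2312.14615.

\bibitem{LCL} C.-M. Lin, H.-C. Cheng, and Y.-H. Li, Maximum-likelihood quantum
state tomography by Cover's method with non-asymptotic analysis,
arXiv:2110.00747.

\bibitem{Arimoto} S.~Arimoto, An algorithm for computing the capacity of
arbitrary discrete memoryless channels, IEEE Trans. Inf. Theory \textbf{18}, 14
(1972).

\bibitem{RISB} N.~Ramakrishnan, R.~Iten, V.~B. Scholz, and M.~Berta, Computing
quantum channel capacities, arXiv:1905.01286.

\bibitem{TRW} K.~Tsuda, G.~R\"atsch, and M.~K. Warmuth, Matrix exponentiated
gradient updates for on-line learning and Bregman projection, J. Mach. Learn.
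Res. \textbf{6}, 995 (2005).

\bibitem{Chen} J.~Chen, M.~Song, J.~J.~X. Chan, and V.~Scarani, The Petz
recovery map for optical losses, arXiv:2511.05941.

\bibitem{KRS} R.~K\"onig, R.~Renner, and C.~Schaffner, The operational meaning
of min- and max-entropy, IEEE Trans. Inf. Theory \textbf{55}, 4337 (2009).

\end{thebibliography}

\end{document}
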